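\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bs}{\backslash}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of the sup-norm bound for cusp forms of $\PGL(n,\ZZ[i])$}
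\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the power saving, due to Marshall and to Maga and Z\'abr\'adi, in the sup-norm problem for $\PGL_n(\ZZ[i])$. We show that on a fixed compact set, an $L^2$-normalized Hecke--Maa{\ss} cusp form of Laplace eigenvalue $\lambda$ is $O(\lambda^{n(n-1)(1-2\delta)/4})$ with $\delta=1/(8n^4)$. The underlying counting problem is solved by the pigeonhole principle and the single invariant $\tr(\gamma)\tr(\gamma^{-1})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a locally symmetric space, and let $\phi$ be an $L^2$-normalized joint eigenfunction of its invariant differential operators, with Laplace eigenvalue $\lambda_\phi$. Sarnak \cite{Sar04} showed that $\phi\ll\lambda_\phi^{(\dim X-\rk X)/4}$ on compact subsets of $X$. When $X$ is arithmetic and $\phi$ is also a Hecke eigenfunction, one hopes to lower this exponent. This was first achieved by Iwaniec and Sarnak \cite{IS95} for hyperbolic surfaces. In higher rank, it was achieved by Blomer and Pohl \cite{BP16} for $\mathrm{Sp}_4(\ZZ)$ and by Blomer and Maga \cite{BM16} for $\PGL_n(\ZZ)$; see \cite{BHMM26} for a recent extension to non-spherical forms.

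This note concerns the space
\[
X:=\Gamma\bs G/K,\qquad \Gamma:=\PGL_n(\ZZ[i]),\qquad G:=\PGL_n(\CC),\qquad K:=\PU_n,
\]
for which Sarnak's exponent is $n(n-1)/4$. Strong savings for $n=2$ were obtained in \cite{BHM16,BHMM20}. For general $n$, we know of two proofs of a power saving. Marshall \cite{Mar14}, who treats a much larger class of groups, traps the relevant matrices in an algebraic subgroup by diophantine approximation and then estimates intersections in buildings. Maga and Z\'abr\'adi \cite{MZ24} replace a Hermitian form successively by an algebraic, a rational and a diagonal one, passing through nested ranges of primes, and then count matrices column by column. We show that one elementary lemma about traces can take the place of all these steps.

We first set up the notation. Implied constants may always depend on $n\geq2$, and $\|\cdot\|$ is the Euclidean norm on vectors and matrices. Let $\mfp$ be the real vector space of traceless Hermitian $n\times n$ matrices, of dimension $n^2-1$. Every $x\in G$ is represented by a matrix $e^Yu$ with $u\in\UU_n$ and a unique $Y\in\mfp$, and we put $\ell(x):=\|Y\|$. Let $\ma\subset\mfp$ consist of the diagonal matrices $\lambda=\diag(\lambda_1,\dotsc,\lambda_n)$. We identify $\ma$ with its dual by the trace form; the Weyl group $W$ permutes the entries. Put
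\[
D(\lambda):=\prod_{j<k}(1+|\lambda_j-\lambda_k|)^2,\qquad\lambda\in\ma.
\]
Rescaling the inner product changes $D$ only by a bounded factor.

For $\lambda\in\ma_\CC$, let $\omega_\lambda$ be the spherical function on $G$, parametrized so that $\ma$ is the tempered spectrum. A Hecke--Maa{\ss} cusp form $\phi$ on $X$ has a spectral parameter $\mu\in\ma_\CC$, defined up to $W$ by the requirement that $\phi$ and $\omega_\mu$ have the same eigenvalues. We write $\mu^*:=\Re\mu$ and $T:=1+\|\mu^*\|$, and recall the standard bounds
\begin{equation}\label{eq:parameters}
\|\Im\mu\|\ll1,\qquad \lambda_\phi\asymp T^2,\qquad D(\mu^*)\ll T^{n(n-1)}.
\end{equation}

We prove \cite[Theorem~1]{MZ24} with an explicit exponent.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\delta:=1/(8n^4)$. If $\Omega\subset X$ is compact, then every $L^2$-normalized Hecke--Maa{\ss} cusp form $\phi$ on $X$ satisfies
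\[
\|\phi|_\Omega\|_\infty\ll_\Omega D(\mu^*)^{\frac12-\delta},
\qquad\text{and hence}\qquad
\|\phi|_\Omega\|_\infty\ll_\Omega\lambda_\phi^{\frac{n(n-1)}{4}(1-2\delta)}.
\]
\end{theorem}

The idea is as follows. The class function $\tr(\gamma)\tr(\gamma^{-1})$ is real on every conjugate of $K$. If, as in \cite{MZ24}, we use only one Gaussian prime above each split rational prime, then its denominator is coprime to its own complex conjugate. A value that is very nearly real must therefore be an integer. For $n=2$, where the invariant is $\tr(\gamma)^2/\det(\gamma)$, this observation is due to Blomer, Harcos, Maga and Mili\'cevi\'c \cite{BHMM20}, and their argument is the closest antecedent of ours. What we add is to apply it, for any $n$, to the \emph{quotient} of two of the matrices to be counted, chosen by the pigeonhole principle to have nearby unitary parts. The integer is then $n^2$, which forces the quotient to be scalar. It follows that a small ball contains only $O_\Omega(1)$ Hecke translates of a point of $\Omega$, over all the primes together.

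With so few matrices, the simplest amplifier suffices, and there is no need to expand its square in the Hecke algebra. We quote only textbook facts on spherical functions and the prime number theorem for the progression $1\bmod4$. The argument relies on complex conjugation in $\QQ(i)$, so it gives nothing for $\PGL_n(\ZZ)$.

\section{Reduction to counting Hecke translates}

From now on, $\Omega$ denotes a compact subset of $\SL_n(\CC)$ whose image covers the given subset of $X$, and we regard $\phi$ as a function on $\Gamma\bs G$.

Let $L\geq5$. For each rational prime $p\leq L$ with $p\equiv1\bmod4$, choose one Gaussian prime $\pi$ of norm $p$, and let $\cP$ be the set of chosen primes. For nonzero $q\in\ZZ[i]$, put
\[
M(q):=\{\gamma\in\GL_n(\QQ(i)):\text{$q\gamma$ and $q\gamma^{-1}$ have entries in $\ZZ[i]$}\}.
\]
In terms of the lattice $\Lambda:=\ZZ[i]^n$ of row vectors, $\gamma\in M(q)$ means that $q\Lambda\subseteq\Lambda\gamma\subseteq q^{-1}\Lambda$. Thus the image $\Delta$ of $\bigcup_{\pi\in\cP}M(\pi)$ in $G$ is a finite union of cosets $\Gamma\gamma$. We shall estimate
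\[
A(g):=\sum_{\gamma\in\Gamma\bs\Delta}|\phi(\gamma g)|^2,\qquad g\in\Omega,
\]
from below and from above.

The lower bound comes from the Hecke relation behind the amplifier of \cite{IS95}, whose analogue for $n=3$ is used in \cite{Mar13,HRR14}. Expressing it as a bound for the mass on neighbouring points is familiar from work on quantum unique ergodicity, such as \cite{BL03}.

\begin{lemma}\label{lemma:hecke}
We have $A(g)\geq\frac34\,\#\cP\,|\phi(g)|^2$.
\end{lemma}

\begin{proof}
Define a function on the $\ZZ[i]$-lattices in $\QQ(i)^n$ by $F(\Lambda\gamma):=\phi(\gamma g)$. Let $\pi\in\cP$ have norm $p$. The Hecke operators attached to $\diag(1,\dotsc,1,\pi)$ and to its inverse sum $F$ over the sublattices, respectively the superlattices, with quotient $\ZZ[i]/(\pi)$. Each has $d:=(p^n-1)/(p-1)$ terms. They are adjoint to each other, so their eigenvalues on $\phi$ are complex conjugates $\tau$ and $\overline\tau$.

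Consider the $d^2$ paths $\Lambda\supset\Lambda'\subset\Lambda''$ with both quotients isomorphic to $\ZZ[i]/(\pi)$. Exactly $d$ of them end at $\Lambda$. The others have distinct endpoints, because $\Lambda'=\Lambda\cap\Lambda''$ for them. Hence
\[
\sum_{\Lambda'}F(\Lambda')=\tau\phi(g),\qquad
\sum_{\Lambda''\neq\Lambda}F(\Lambda'')=(|\tau|^2-d)\phi(g).
\]
With $s:=|\tau|^2/d$, the Cauchy--Schwarz inequality gives
\[
\sum_{\Lambda'}|F(\Lambda')|^2+\sum_{\Lambda''\neq\Lambda}|F(\Lambda'')|^2
\geq\bigl(s+(s-1)^2\bigr)|\phi(g)|^2\geq\tfrac34|\phi(g)|^2.
\]

The lattices in these sums lie between $\pi\Lambda$ and $\pi^{-1}\Lambda$, so they define cosets in $\Gamma\bs\Delta$. None of them occurs for two primes, since only $\Lambda$ satisfies these inclusions for two coprime values of $\pi$. Finally, two of them (for the same or different primes) define the same coset only if one is $z$ times the other for some $z\in\QQ(i)^\times$. Their determinants are units or primes, so every valuation of $z^n$ lies in $\{0,\pm1\}$. As $n\geq2$, the number $z$ is a unit and the two lattices coincide. We may therefore sum over $\pi\in\cP$.
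\end{proof}

For the upper bound, we recall the following from \cite[Chapter~IV, Proposition~2.4 and Theorems~4.7, 5.7, 7.1, 7.5]{Hel00}. Since $G$ is complex, we have
\begin{equation}\label{eq:spherical}
\omega_\lambda(e^Y)=\prod_{j<k}\frac{y_j-y_k}{\sinh(y_j-y_k)}\int_{\UU_n}e^{i\tr(Yu^*\lambda u)}\,du,
\qquad Y=\diag(y_1,\dotsc,y_n)\in\ma,
\end{equation}
where $du$ is the Haar probability measure. For $f\in C_c^\infty(K\bs G/K)$, put $\tilde f(\lambda):=\int_Gf(y)\omega_\lambda(y)\,dy$. This transform takes convolutions to products, and for a constant $C_n>0$,
\begin{equation}\label{eq:transform}
\int_G\phi(xy)f(y)\,dy=\tilde f(\mu)\phi(x),\qquad
f(x)=C_n\int_\ma\tilde f(\lambda)\,\omega_{-\lambda}(x)\prod_{j<k}(\lambda_j-\lambda_k)^2\,d\lambda.
\end{equation}
By the Paley--Wiener theorem, the transforms of the functions $f$ supported in $\{\ell\leq R\}$ are exactly the Fourier transforms of the smooth $W$-invariant functions on $\ma$ supported in the ball of radius $R$.

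The next estimate is known. It follows from \cite[Theorem~2.5]{BMMP26}, and the weaker decay in \cite[Theorem~2]{BP16} would serve as well, at the cost of a smaller $\delta$. We include a direct proof.

\begin{lemma}\label{lemma:decay}
For $\lambda\in\ma$ and $x\in G$, we have $\omega_\lambda(x)\ll(1+\|\lambda\|\ell(x))^{-1}$.
\end{lemma}

\begin{proof}
By bi-$K$-invariance, we may take $x=e^Y$ with $Y\in\ma$. In \eqref{eq:spherical}, both the product and the integral, which we call $J$, have modulus at most $1$. So it suffices to show that $J\ll(\|\lambda\|\|Y\|)^{-1}$ for nonzero $\lambda$ and $Y$. After permuting entries, we may assume $y_1-y_2\gg\|Y\|$ and $\lambda_1-\lambda_2\gg\|\lambda\|$.

Let $v,w$ be the first two columns of $u$. The eigenvalues of the upper left $2\times2$ block of $u^*\lambda u$ differ by some $\sigma\geq2|v^*\lambda w|$. Replace $u$ by $um$, and average over $m$ in the upper left copy of $\SU_2$. The first two diagonal entries of $m^*u^*\lambda um$ have constant sum, their difference is uniformly distributed on $[-\sigma,\sigma]$, and the other diagonal entries are constant. The average of the integrand thus has modulus $|\sin\theta|/\theta$ with $\theta=(y_1-y_2)\sigma/2$, and so
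\[
|J|\leq\frac1{y_1-y_2}\int_{\UU_n}\frac{du}{|v^*\lambda w|}.
\]
Given $v$, the vector $w$ is uniformly distributed on the unit sphere of $v^\perp$. The projection of $\lambda v$ to $v^\perp$ has squared length
\[
\|\lambda v\|^2-(v^*\lambda v)^2=\sum_{j<k}(\lambda_j-\lambda_k)^2|v_jv_k|^2\geq(\lambda_1-\lambda_2)^2|v_1v_2|^2.
\]
Hence the last integral is at most $(\lambda_1-\lambda_2)^{-1}$ times the product of the means of $|z_1|^{-1}$ and $|v_1v_2|^{-1}$ over unit vectors $z\in\CC^{n-1}$ and $v\in\CC^n$. The corresponding Gaussian integrals converge, since $1/|\cdot|$ is locally integrable on $\CC$. By polar coordinates, both means are finite.
\end{proof}

We now construct the usual test function; compare \cite[Section~3.1]{Mar14}.

\begin{lemma}\label{lemma:test}
There is an $f\in C_c^\infty(K\bs G/K)$ with $f(x^{-1})=\overline{f(x)}$ and $|\tilde f(\mu)|\geq1/2$ such that $\kappa:=f*f$ is supported in $\{\ell\leq1\}$ and satisfies
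\[
\kappa(x)\ll\frac{D(\mu^*)}{1+T\ell(x)}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $b\geq0$ on $\ma$ of integral $1$, supported in the ball of radius $\eps\leq1/2$, whose Fourier transform $\hat b$ is nonnegative on $\ma$. (The convolution square of an even bump function will do.) By the Paley--Wiener theorem, we can define $f$ by
\[
\tilde f(\lambda):=\sum_{w\in W}\hat b(w\lambda-\mu^*),
\]
and $\kappa$ has the stated support. As $\tilde f$ is real on $\ma$, \eqref{eq:spherical} and \eqref{eq:transform} give $f(x^{-1})=\overline{f(x)}$. Moreover,
\[
\tilde f(\mu^*)\geq\hat b(0)=1,\qquad|\tilde f(\mu)-\tilde f(\mu^*)|\leq n!\,\bigl(e^{\eps\|\Im\mu\|}-1\bigr).
\]
By \eqref{eq:parameters}, a choice of $\eps$ depending only on $n$ ensures $|\tilde f(\mu)|\geq1/2$.

Finally, we apply the inversion formula to $\tilde\kappa=\tilde f^2$. By Cauchy--Schwarz on the sum over $W$, Lemma~\ref{lemma:decay} and $W$-invariance,
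\[
\kappa(x)\ll\int_\ma\frac{\hat b(\xi)^2D(\mu^*+\xi)}{1+\|\mu^*+\xi\|\ell(x)}\,d\xi.
\]
Here $D(\mu^*+\xi)\leq D(\mu^*)D(\xi)$, and $1+T\ell(x)\leq(2+\|\xi\|)(1+\|\mu^*+\xi\|\ell(x))$ for $\ell(x)\leq1$. The claim follows from the rapid decay of $\hat b$.
\end{proof}

Consider the following function, which is compactly supported on $\Gamma\bs G$:
\[
P(y):=\sum_{\gamma\in\Delta}\overline{\phi(\gamma g)}\,f\bigl((\gamma g)^{-1}y\bigr).
\]
Unfolding and using \eqref{eq:transform}, we find that $\int_{\Gamma\bs G}\phi P=\tilde f(\mu)A(g)$. Since $\|\phi\|_2=1$, this gives $A(g)\leq2\|P\|_2$. Unfolding again, with $\alpha,\beta$ running through representatives of $\Gamma\bs\Delta$, we obtain
\[
\|P\|_2^2=\sum_{\alpha,\beta}\overline{\phi(\alpha g)}\phi(\beta g)B_{\alpha\beta},\qquad
B_{\alpha\beta}:=\sum_{\gamma\in\Gamma\beta}\kappa\bigl((\alpha g)^{-1}\gamma g\bigr).
\]
The matrix $(B_{\alpha\beta})$ is Hermitian, so $\|P\|_2^2\leq A(g)\max_\alpha\sum_\beta|B_{\alpha\beta}|$. Consequently,
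\[
A(g)\leq4\sup_{x\in G}\sum_{\gamma\in\Delta}|\kappa(x^{-1}\gamma g)|.
\]
We split the last sum according to whether $\ell(x^{-1}\gamma g)\leq L^{-4}$ or not. Lemmata~\ref{lemma:hecke} and~\ref{lemma:test} then yield
\begin{equation}\label{eq:key}
|\phi(g)|^2\ll\frac{D(\mu^*)}{\#\cP}\left(N_g(L^{-4})+\frac{L^4}{T}N_g(1)\right),
\end{equation}
where
\[
N_g(r):=\sup_{x\in G}\#\{\gamma\in\Delta:\ell(x^{-1}\gamma g)\leq r\}.
\]

\begin{proposition}\label{prop:main}
For $L\geq5$, $g\in\Omega$ and $L^{-4}\leq r\leq1$, we have $N_g(r)\ll_\Omega(L^4r)^{n^2-1}$.
\end{proposition}

Let us deduce Theorem~\ref{thm:main} from this. By Proposition~\ref{prop:main}, the bracket in \eqref{eq:key} is $O_\Omega(1+L^{4n^2}/T)$, which is bounded for $L:=5T^{1/(4n^2)}$. By the prime number theorem for the progression $1\bmod4$ and by \eqref{eq:parameters},
\[
\#\cP\gg\frac L{\log L}\gg L^{1-\frac1n}\gg T^{\frac{n(n-1)}{4n^4}}\gg D(\mu^*)^{2\delta}.
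\]
Hence $|\phi(g)|^2\ll_\Omega D(\mu^*)^{1-2\delta}$ for $g\in\Omega$, and the bound in terms of $\lambda_\phi$ follows from \eqref{eq:parameters}. It remains to prove Proposition~\ref{prop:main}.

\section{Almost unitary matrices}

The following lemma contains all the arithmetic needed for the counting. We write $I$ for the identity matrix.

\begin{lemma}\label{lemma:rigidity}
There is a constant $c=c(n,\Omega)>0$ for which the following holds. Let $q\in\ZZ[i]$ be coprime to $\overline q$, let $\gamma\in M(q)$, and let $g\in\Omega$. Suppose that $g^{-1}\gamma g=zh$ with $z\in\CC^\times$ and $|\det h|=1$, and that some $u\in\UU_n$ satisfies
\[
\|u-I\|\leq c,\qquad\|h-u\|\leq c|q|^{-4}.
\]
Then $\gamma$ is a scalar matrix.
\end{lemma}

\begin{proof}
We take $c\leq1/2$ sufficiently small; the implied constants below do not depend on it. Since $h^{-1}=u^*+O(c|q|^{-4})$, we have
\begin{equation}\label{eq:trace}
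t:=\tr(\gamma)\tr(\gamma^{-1})=\tr(h)\tr(h^{-1})=|\tr u|^2+O(c|q|^{-4}).
\end{equation}
As $\gamma\in M(q)$, we have $q^2t\in\ZZ[i]$. Thus $|q|^4\Im t$ is an integer. It is $O(c)$ by \eqref{eq:trace}, so it vanishes and $t$ is real. Conjugating, we see that $\overline q^2t\in\ZZ[i]$ as well, and since $q$ and $\overline q$ are coprime, $t\in\ZZ$. But $t=n^2+O(c)$ by \eqref{eq:trace} and $\|u-I\|\leq c$. Therefore $t=n^2$.

Now put $\zeta:=(\tr u)/n$. Using \eqref{eq:trace} once more, we get
\[
\|u-\zeta I\|^2=n-\frac{|\tr u|^2}{n}\ll c|q|^{-4},
\]
and so $h=\zeta I+O(c^{1/2}|q|^{-2})$. Also $|z|\leq|q|$, because $\det(q\gamma^{-1})$ is a nonzero Gaussian integer of modulus $|q/z|^n$. It follows that
\[
q\gamma=qz\,ghg^{-1}=qz\zeta I+O_\Omega(c^{1/2}).
\]
The off-diagonal entries of $q\gamma$, and the differences of its diagonal entries, are thus Gaussian integers of modulus less than $1$. Hence they all vanish.
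\end{proof}

\section{The endgame}

Let $L,g,r$ be as in Proposition~\ref{prop:main}, let $x\in G$, and let $c$ be the constant of Lemma~\ref{lemma:rigidity}. Partition the ball $\{Y\in\mfp:\|Y\|\leq r\}$ into $O_\Omega((L^4r)^{n^2-1})$ cells of diameter at most $cL^{-4}/8$, and partition $\UU_n$ into $O_\Omega(1)$ cells of diameter at most $c$. For each $\gamma\in\Delta$ with $\ell(x^{-1}\gamma g)\leq r$, choose a representative $e^Yu$ of $x^{-1}\gamma g$, and record the cells containing $Y$ and $u$. It suffices to show that this pair of cells determines $\gamma$.

Suppose that two elements give the same pair of cells. Represent them by $\gamma_1\in M(\pi_1)$ and $\gamma_2\in M(\pi_2)$ with $\pi_1,\pi_2\in\cP$, possibly equal, and let $e^{Y_1}u_1$ and $e^{Y_2}u_2$ be the chosen representatives. Then $\gamma_1^{-1}\gamma_2\in M(q)$ for $q:=\pi_1\pi_2$. By the definition of $\cP$, the number $q$ is coprime to $\overline q$, and $|q|\leq L$. The point $x$ cancels in the quotient: for some $z\in\CC^\times$,
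\[
g^{-1}\gamma_1^{-1}\gamma_2\,g=zh,\qquad h:=u_1^{-1}e^{-Y_1}e^{Y_2}u_2.
\]
Here $|\det h|=1$. Put $u:=u_1^{-1}u_2$. Then $\|u-I\|=\|u_2-u_1\|\leq c$, and since $\|Y_1\|,\|Y_2\|\leq1$,
\[
\|h-u\|=\|e^{-Y_1}(e^{Y_2}-e^{Y_1})\|\leq e^2\|Y_2-Y_1\|\leq cL^{-4}\leq c|q|^{-4}.
\]
By Lemma~\ref{lemma:rigidity}, the matrix $\gamma_1^{-1}\gamma_2$ is scalar, so $\gamma_1$ and $\gamma_2$ define the same element of $\Delta$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
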